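\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\DD}{\mathcal{D}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{Honeycomb assemblies from a two species interacting system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Luo, Ren and Wei found the optimal periodic assemblies of discs in a two species
model of triblock copolymers, assuming that one species is shifted from the other
by a half period. We remove this assumption and minimize over all lattices and all
shifts, for every value of the interaction parameter $b\in(0,1]$. There is a new
threshold $B_*\approx 0.1369$. If $b<B_*$, the only minimizer is a honeycomb, whose
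energy is strictly less than that of every half period assembly. At $B_*$ the
minimizer jumps to a rhombic lattice, and if $b>B_*$ the half period shift is
optimal. We then remove the lattice assumption as well. Using the recently announced
universal optimality of the hexagonal lattice, we prove that for weak repulsion
between the species the honeycomb is the unique minimizer among periodic assemblies
with any number $N$ of discs of each species per cell, in arbitrary positions.
The range of parameters does not depend on $N$.
\end{abstract}

\section{Introduction}

Identical particles that repel each other in the plane tend to settle on a hexagonal
lattice. With two kinds of particles in equal numbers this tendency is frustrated.
Each species prefers a hexagonal lattice, so does their union, and these preferences
are incompatible. Luo, Ren and Wei \cite{LRW} studied this competition in the
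Nakazawa--Ohta model of triblock copolymers.

The model has parameters $\omega_1,\omega_2$ and a symmetric matrix $(\gamma_{jk})$.
We assume throughout that
\begin{equation}\label{param}
0<\omega_1,\omega_2\le\tfrac15,\qquad \gamma_{11},\gamma_{22}>0,\qquad
0<\gamma_{12}\le\sqrt{\gamma_{11}\gamma_{22}}.
\end{equation}
The bound $\frac15$ only keeps the discs of the optimal assemblies disjoint.
Let $\Lambda\subset\mathbb C$ be a lattice of cell area $|\Lambda|$, and let
$G_\Lambda$ be the Green's function of $-\Delta$ on $\mathbb C/\Lambda$ with mean zero.
For subsets $\Omega_1,\Omega_2$ of this torus that share no interface and have areas
$\omega_j|\Lambda|$, the energy per cell area is
\begin{equation}\label{J}
\widetilde{\mathcal J}=\frac1{|\Lambda|}\Big(\sum_{j=1}^2\operatorname{Per}(\Omega_j)
+\sum_{j,k=1}^2\frac{\gamma_{jk}}2\int_{\Omega_j}\int_{\Omega_k}
G_\Lambda(\zeta-\zeta')\,d\zeta' d\zeta\Big).
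\end{equation}
In a \emph{periodic assembly} each $\Omega_j$ consists of $N$ equal discs, and the
$2N$ discs do not overlap. We write $X,Y\subset\mathbb C$ for the two
$\Lambda$-periodic sets of centers. A \emph{lattice assembly} is one with $N=1$, so
that after a translation $X=\Lambda$ and $Y=\Lambda+z$. It is a \emph{half period
assembly} if $2z\in\Lambda$. It is a \emph{honeycomb} if $\Lambda$ is hexagonal and
$z$ is the centroid of one of its smallest equilateral triangles. Set
\[
b=\frac{2\gamma_{12}\omega_1\omega_2}{\gamma_{11}\omega_1^2+\gamma_{22}\omega_2^2}\in(0,1].
\]

The assemblies considered in \cite{LRW} are exactly the half period assemblies.
Theorem 1.1 and Lemma 4.4 of that paper provide a number $B=0.1867...$ and a function
$q_b$, which decreases continuously from $\sqrt3$ to $1$ as $b$ runs over $[0,B]$, with
the following property. In the best half period assembly, $Y$ consists of the centers
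of the cells of $X$, and the cell is
\begin{equation}\label{LRW}
\begin{cases}
\text{a rhombus whose diagonals have ratio } q_b,& b\in[0,B),\\
\text{a square},& b\in[B,1-B],\\
\text{a rectangle whose sides have ratio } q_{1-b},& b\in(1-B,1].
\end{cases}
\end{equation}
(In \cite{LRW} an assembly is named after a sublattice of $X$ of index two, which
exchanges the words rhombic and rectangular.) Our first theorem lets the energy choose
the shift.

\begin{theorem}\label{t-1}
Assume \eqref{param}. Then $\widetilde{\mathcal J}$ attains its minimum among all lattice
assemblies. There is an absolute constant $B_*\in(0,0.15)$ such that the minimizers
are, up to isometry, the following.
\begin{enumerate}
\item If $b\in(0,B_*)$, the only minimizer is a honeycomb.
\item If $b=B_*$, there are exactly two minimizers: a honeycomb, and the centered rhombic
assembly with diagonal ratio $q_{B_*}\in(1,\sqrt3)$.
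\item If $b\in(B_*,B)$, the only minimizer is the centered rhombic assembly with diagonal
ratio $q_b$.
\item If $b\in[B,1-B]$, the only minimizer is the centered square assembly.
\item If $b\in(1-B,1]$, the only minimizer is the centered rectangular assembly with
side ratio $q_{1-b}$.
\end{enumerate}
\end{theorem}

The threshold is given by the one variable formula \eqref{Bstar}. Numerically
$B_*\approx0.1369$ and $q_{B_*}\approx1.316$; these two values are not used in the proof.
Thus the assemblies of \cite{LRW} remain optimal in the larger class when $b\ge B_*$,
and they are not optimal when $0<b<B_*$.

Our second theorem does not presuppose any lattice structure. It uses the Gaussian case
of the universal optimality theorem of \cite{OAI}. Let $A$ be the hexagonal lattice of
density one.
\begin{quote}
(U) If $X$ is $\Lambda$-periodic with $N=|\Lambda|$ points per cell, then for every $\alpha>0$
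\[
\frac1N\sum_{\xi\in X/\Lambda}\ \sum_{\xi'\in X}e^{-\alpha|\xi-\xi'|^2}\ \ge\
\sum_{\ell\in A}e^{-\alpha|\ell|^2}.
\]
\end{quote}
Since \cite{OAI} is a recent preprint, we list (U) in the statement. It is used only in
Lemma \ref{l-stab}. Theorem \ref{t-1} does not depend on it.

\begin{theorem}\label{t-2}
Given {\rm(U)}, there is an absolute constant $\kappa>0$ such that if \eqref{param} holds and
\[
\gamma_{12}\omega_1\omega_2\le\kappa\min\{\gamma_{11}\omega_1^2,\gamma_{22}\omega_2^2\},
\]
then $\widetilde{\mathcal J}$ attains its minimum over all $\Lambda$, all $N$ and all periodic
assemblies, and every minimizer is a honeycomb.
\end{theorem}

When $\gamma_{11}\omega_1^2=\gamma_{22}\omega_2^2$, the condition reads $b\le\kappa$. We do
not compute $\kappa$, and we do not decide whether the other phases of Theorem \ref{t-1}
are optimal among all periodic assemblies.

The one species lattice problem was solved by Chen and Oshita \cite{CO}; see also Sandier
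and Serfaty \cite{SS}. The sequence of phases in Theorem \ref{t-1} is the one predicted by
Mueller and Ho \cite{MH} for two component condensates, where the interaction is one
particular Gaussian. Their conjecture was recently proved by Luo and Wei \cite{LuoWei}.
That is the closest result to Theorem \ref{t-1}, but it does not cover the Coulomb
interaction in \eqref{J}. We share with \cite{LuoWei} the plan of reducing the problem to
a comparison of the honeycomb with half period assemblies, and the use of the affine
dependence on the coupling. Our reduction is different. It builds on the theory of
critical points of $G_\Lambda$ in \cite{LW,BE,CKLW}, and its few numerical inequalities
can be checked by hand.

Beyond lattices, the results known to us concern one species. Petrache and Serfaty
\cite{PS} used the heat kernel to show that Gaussian optimality implies Coulomb optimality.
Faulhuber and Petersen \cite{FP} studied uniqueness in \cite{OAI}. Muratov and Simon
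\cite{MS} announced a computer assisted proof of Coulomb optimality, with rigidity
estimates for Voronoi cells. Lemma \ref{l-stab} below is a rigidity estimate of a similar
kind, deduced from the bare inequality (U). Theorem \ref{t-2} needs more than one species
optimality, because the honeycomb does not minimize the interaction between the species.
In Lemma \ref{l-main} we follow an idea of Theil \cite{T}: long bonds are resummed into
nearest neighbor bonds, and the errors are charged to defects.

Lemma \ref{l-size} reduces both theorems to point energies, and Theorem \ref{t-1} to
the maximization of a function $F_b(\tau,z)$. Lemma \ref{l-sym} shows that for $b\le B$ a
maximum that is not a half period has a mirror symmetry. Lemma \ref{l-axis} shows that
such a maximum is the honeycomb. The key step there is a convexity property of
the Weierstrass function along a curve of critical points of $G_\Lambda$, which is proved
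in the appendix. Section 5 proves Theorem \ref{t-2}.

\section{Derivation of $F_b$}

A \emph{configuration} is a $\Lambda$-periodic set with $N=|\Lambda|$ points per cell.
Let $\mathcal R_\Lambda=\lim_{\zeta\to0}(G_\Lambda(\zeta)+\frac1{2\pi}\log|\zeta|)$. For disjoint
configurations $X,Y$ with a common period lattice put
\[
w(X)=\mathcal R_\Lambda+\frac1N\sum_{\xi\ne\xi'\in X/\Lambda}G_\Lambda(\xi-\xi'),\qquad
w(X,Y)=\frac1N\sum_{\xi\in X/\Lambda}\ \sum_{\xi'\in Y/\Lambda}G_\Lambda(\xi-\xi').
\]

\begin{lemma}\label{l-size}
Among the dilations of an assembly with $|\Lambda|=N$, exactly one minimizes
$\widetilde{\mathcal J}$. The minimum is a strictly increasing function, depending only on
$\omega$ and $\gamma$, of
\begin{equation}\label{W}
\mathcal W(X,Y)=\gamma_{11}\omega_1^2\,w(X)+\gamma_{22}\omega_2^2\,w(Y)
+2\gamma_{12}\omega_1\omega_2\,w(X,Y).
\end{equation}
\end{lemma}

\begin{proof}
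We compute as in \cite[Section 2]{LRW}. The radii are $r_j=\sqrt{\omega_j/\pi}$. Since
$\Delta G_\Lambda=1/N$ off $\Lambda$, the mean of $G_\Lambda(\zeta-\zeta')$ over two distinct
discs $B(\xi,r_j)$, $B(\xi',r_k)$ is $G_\Lambda(\xi-\xi')+\frac{r_j^2+r_k^2}{8N}$. Over one
disc taken twice it is $\mathcal R_\Lambda+\frac1{8\pi}-\frac1{2\pi}\log r_j+\frac{r_j^2}{4N}$.
Summing over all pairs, the nonlocal part of \eqref{J} is $\mathcal F=\frac12\mathcal W+C$,
where $C$ depends only on $\omega$ and $\gamma$. Also $\mathcal F>0$, because $\gamma$ is
nonzero and positive semidefinite and the functions $\chi_{\Omega_j}-\omega_j$ are linearly
independent. After dilation by $t$ the energy is
$2(\sqrt{\pi\omega_1}+\sqrt{\pi\omega_2})t^{-1}+\mathcal Ft^2$, and the lemma follows.
\end{proof}

In each assembly of Theorem \ref{t-1}, scaled to $|\Lambda|=1$, distinct centers are at least
$12^{-1/4}>0.53$ apart, while $2r_j<0.51$. We may therefore minimize $\mathcal W$ without
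regard to overlapping.

Write $\tau=x+iy$ with $y>0$, $z=u+iv$, and $\e(z)=e^{2\pi iz}$. Define
\begin{align}
h(\tau)&=\log y-\frac{\pi y}3+4\sum_{n\ge1}\log|1-\e(n\tau)|,\label{h}\\
g(\tau,z)&=-\frac{\pi y}3-\frac{2\pi v^2}y+2\log|2\sin\pi z|
+2\sum_{n\ge1}\log\big|(1-\e(n\tau+z))(1-\e(n\tau-z))\big|.\label{g}
\end{align}
The product formula for the Green's function \cite{CO,LRW} says that
$g=-4\pi G_{\mathbb Z+\mathbb Z\tau}(z)$, and that $-4\pi w(\Lambda)=h(\tau)+2\log2\pi$ for
$\Lambda=(\mathbb Z+\mathbb Z\tau)/\sqrt y$. So minimizing $\mathcal W$ among lattice assemblies
means maximizing
\[
F_b(\tau,z)=h(\tau)+b\,g(\tau,z).
\]
After a change of basis and a reflection, $\tau$ is \emph{reduced}: $0\le x\le\frac12$ and
$|\tau|\ge1$. For reduced $\tau$ we have $g\le\pi y/6+C$, so $F_b\to-\infty$ as $y\to\infty$,
and also as $z$ approaches the lattice. Hence $F_b$ attains its maximum.

Put $y_0=\sqrt3/2$, $\tau_0=\frac12+iy_0$ and $z_0=(1+\tau_0)/3$. The honeycomb is $(\tau_0,z_0)$.
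The function $h$ is largest at $\tau_0$ \cite{CO}, and
\begin{gather}
h(\tau_0)=-1.03351...,\qquad h(i)=-1.05468...,\label{hval}\\
g(\tau_0,z_0)=\tfrac12\log3,\qquad g(\tau_0,\tfrac12)=\tfrac23\log2,\qquad
g(i,\tfrac{1+i}2)=\log2.\label{gval}
\end{gather}
To see \eqref{gval}, let $\Lambda'\supset\Lambda$ be similar to $\Lambda$ and of index $m$. Then
$G_{\Lambda'}=\sum_{z\in\Lambda'/\Lambda}G_\Lambda(\cdot+z)$. Comparing regular parts at $0$
shows that the sum of $g$ over the nonzero classes $z$ is $\log m$. Take $m=3,4,2$.

\section{$F_b$ on the symmetry axis}

Let $\wp,\zeta,g_2,g_3$ be the Weierstrass functions and invariants of
$\mathbb Z+\mathbb Z\tau$, and put
\[
c=\frac\pi y,\qquad
\eta_1=2\zeta(\tfrac12)=\frac{\pi^2}3\Big(1-24\sum_{n\ge1}\frac{n\e(n\tau)}{1-\e(n\tau)}\Big).
\]
Write $z=r+s\tau$ with $r,s$ real. Then
\begin{equation}\label{Z}
g_z=Z:=\zeta(z)-\eta_1z+2\pi is,\qquad g_{zz}=c-\wp-\eta_1,\qquad g_{z\bar z}=-c.
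\end{equation}
Let $D=4\pi i\,\partial_\tau$ with $r,s$ fixed. On holomorphic functions of $\tau$ this is
$4\pi\partial_y$. The following classical identities come from the heat equation for the
theta function and from Ramanujan's equations. The first line holds at points where $Z=0$.
\begin{gather}
DZ=-\wp',\qquad D\wp=4\wp^2-4\eta_1\wp-\tfrac23g_2,\qquad D\wp'=6(\wp-\eta_1)\wp',\qquad
g_y=-\frac{\re\wp}{2\pi},\label{D1}\\
D\eta_1=-2\eta_1^2+\tfrac16g_2,\qquad Dg_2=12g_3-8\eta_1g_2,\qquad
h_y=\frac{c-\re\eta_1}\pi.\label{D2}
\end{gather}

In the rest of this section
\begin{equation}\label{axis}
\tau=\tfrac12+iy,\quad \tfrac12\le y\le y_0,\qquad z=\tfrac12+iv,\quad 0\le v<y.
\end{equation}
Here $\eta_1,g_2,g_3$ are real, and $\eta_1>0$ by its series. Moreover $g_2\le0$, since $g_2$
vanishes only for hexagonal lattices and $g_2(\frac{1+i}2)=-4g_2(i)<0$. The function
$p(v)=\wp(\frac12+iv)$ is real and even. It has $p'<0$ on $(0,y)$, since this segment contains no
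half period and $p\to-\infty$ as $v\to y$. By symmetry $g_u=0$, and by \eqref{Z}
\begin{equation}\label{gv}
g_v=2\int_0^v\big(p(t)+\eta_1-2c\big)\,dt.
\end{equation}
Let $I$ be the set of $y\in[\frac12,y_0]$ with $p(0)+\eta_1>2c$. By \eqref{gv}, $g(\tau,\cdot)$ has
a critical point with $0<v<y$ if and only if $y\in I$. This point $v=v(y)$ is unique and
smooth in $y$. At it we put
\[
P=p(v),\qquad \delta=2c-\eta_1-P>0,\qquad s=v/y.
\]

\begin{lemma}\label{l-branch}
The set $I$ is a nondegenerate interval containing $y_0$, and $s<\frac13$ on $I\setminus\{y_0\}$.
\end{lemma}

\begin{proof}
The point $z_0$ is critical by threefold symmetry. So $y_0\in I$ and $s(y_0)=\frac13$.
Where $p(0)+\eta_1=2c$, the identities \eqref{D1} and \eqref{D2} at $z=\frac12$ give
\[
D\big(p(0)+\eta_1\big)-4\pi\,\partial_y(2c)=6p(0)^2-\tfrac12g_2=\wp''(\tfrac12).
\]
This is nonnegative and nonzero. Hence $p(0)+\eta_1-2c$ can change sign only upward, and $I$
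is an interval.

Let a dot denote $4\pi\,d/dy$ along the curve $v=v(y)$. It acts as $D+y\dot s\,\partial_v$.
Since $g_v=-2\im Z$, $g_{vv}=-2\delta$ and $p'=i\wp'$, differentiating $g_v=0$ gives
\begin{equation}\label{drift}
y\dot s=-p'(v)/\delta>0.\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{l-axis}
Let $b>0$. If $(\tau,z)$ is a critical point of $F_b$ of the form \eqref{axis}, with $v>0$ and
$y<y_0$, then $F_b(\tau,z)<F_b(\tau_0,z_0)$.
\end{lemma}

\begin{proof}
Let $\Psi(y)=F_b(\frac12+iy,\frac12+iv(y))$ for $y\in I$. Then $\Psi'=h_y-bP/2\pi$. It is shown in
the proof of \cite[Lemma 4.3]{LRW} that $\partial_y^3h(\frac12+iy)<0$ on $[\frac12,y_0]$. (In
the notation there, $\partial_y^2Y_0(yi)<0$ on $[1,\sqrt3]$.) In the appendix we prove
\begin{equation}\label{convex}
\frac{d^2P}{dy^2}>0\quad\text{on } I.
\end{equation}
Hence $\Psi'$ is strictly concave. It vanishes at $y_0$, because $\tau_0$ maximizes $h$ and
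$\wp(z_0)=0$ by threefold symmetry. If it also vanishes at some $y<y_0$, then it is positive on
$(y,y_0)$, and $\Psi(y)<\Psi(y_0)$.
\end{proof}

\section{$F_b$ on the upper half plane}

The three half periods are always critical points of $g(\tau,\cdot)$. Any other critical point
is called \emph{extra}. We use two known results.
\begin{itemize}
\item[(G1)] \cite{LW,BE} Modulo the lattice there is at most one pair $\pm z$ of extra critical
points. If there is one, the Hessian of $g(\tau,\cdot)$ is not definite at any half period.
\item[(G2)] \cite{CKLW}, also stated in \cite[Theorem A]{CL}. Let $\mathcal T$ be the set of $\tau$
for which the triangle $0,1,\tau$ has no obtuse angle. For $\tau\in\mathcal T$, an extra pair is
represented by $\pm(r+s\tau)$ with $r$, $s$, $1-r-s\in(0,\frac12)$. For each such $(r,s)$ there is
exactly one $\tau\in\mathcal T$ at which $r+s\tau$ is critical, and this $\tau$ is interior to $\mathcal T$.
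\end{itemize}
So exactly one point of an extra pair lies in the triangle, and we always choose that one.

\begin{lemma}\label{l-order}
Let $\tau\in\mathcal T$ and let $r+s\tau$ be an extra critical point. If $[0,1]$ is a longest side
of the triangle, then $s\le\frac13$. If it is a shortest side, then $s\ge\frac13$.
\end{lemma}

\begin{proof}
Label the vertices $1,2,3$. Let $s_j$ be the barycentric coordinates of the critical point and
$l_j$ the lengths of the opposite sides. By (G2), $(s_1,s_2,s_3)$ determines the shape of the
triangle. The dependence is continuous by Hurwitz's theorem, since $Z$ is holomorphic in $\tau$.
If $l_1=l_2$, then by (G1) the mirror symmetry of the triangle fixes the critical point, so
$s_1=s_2$. Hence $l_1-l_2$ has one strict sign on the convex set $\{s_1<s_2\}$. Lemma
\ref{l-branch}, with $y$ slightly below $y_0$, shows that the sign is positive. As the labels were
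arbitrary, $s_j<s_k$ implies $l_j>l_k$, and the lemma follows.
\end{proof}

\begin{lemma}\label{l-loc}
If $\tau$ is reduced and $g(\tau,\cdot)$ has an extra critical point, then
\[
\cos\pi x<(4\pi y-1.9)e^{-\pi y},\qquad x>0.32,\qquad \re\eta_1>\frac{\pi^2}3,\qquad
h(\tau)>\log y-\frac{\pi y}3.
\]
\end{lemma}

\begin{proof}
Let $\nu=e^{\pi i\tau}$, so $|\nu|<0.066$, and let $M=\wp(\frac{1+\tau}2)+\eta_1$. Since
$M=-\vartheta_3''(0)/\vartheta_3(0)$ for $\vartheta_3(z)=\sum_n\nu^{n^2}\e(nz)$,
\[
\frac{8\pi^2}M=\frac{1+2\nu+2\nu^4+\cdots}{\nu+4\nu^4+9\nu^9+\cdots}.
\]
This differs from $\nu^{-1}+2$ by less than $5|\nu|^2<0.1$. By (G1) and \eqref{Z}, $|M-c|\ge c$, that is,
$\re(8\pi^2/M)\le4\pi y$. The first inequality follows.

Its right side decreases for $y\ge y_0$. If $x\le0.32$, then $y>0.947$. The right side would then be
below $0.52$ and the left side above $0.53$. So $x>0.32$. Consequently
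$\re\e(\tau)<-0.4|\e(\tau)|$, with $|\e(\tau)|<0.005$. In the series for $\re\eta_1$ and $h$, the
term linear in $\e(\tau)$ is therefore positive and dominates the higher ones.
\end{proof}

\begin{lemma}\label{l-sym}
Let $0<b\le B$. A maximum of $F_b$ at which $z$ is not a half period can be written in the form
\eqref{axis} with $v>0$.
\end{lemma}

\begin{proof}
First take $\tau$ reduced. At a maximum $g_{uu}=-2\re(\wp+\eta_1)\le0$. By \eqref{D1} and
\eqref{D2}, the equation $\partial_yF_b=0$ reads
\[
(2-b)\re\eta_1+b\re(\wp+\eta_1)=2\pi/y.
\]
Lemma \ref{l-loc} and $b<0.187$ give $y<6/(1.813\,\pi)<1.054$. The longest side of the triangle
$0,1,\tau$ has length $|\tau-1|$. Apply a similarity that takes this side to $[0,1]$. The new
height is at most $y_0$, and it equals
\[
\frac y{|\tau-1|^2}>\frac y{y^2+0.68^2}>\frac{1.054}{1.054^2+0.68^2}>0.6699.
\]
From now on $\tau=x+iy$ and $z=u+iv$ refer to the new triangle. Then $0<x,u<1$, Lemma
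\ref{l-order} gives $0<v\le y/3$, and
\[
\lambda:=e^{-2\pi y/3}\in[0.16,\,0.246].
\]

Differentiating \eqref{h} and \eqref{g}, we get
\[
g_u=2\pi\sum_{n\in\mathbb Z}T_n,\qquad g_x=2\pi\sum_{n\in\mathbb Z}nT_n,\qquad
h_x=4\pi\sum_{n\ge1}\frac{n\sin2\pi nx}{\cosh2\pi ny-\cos2\pi nx},
\]
where
\[
T_n=\frac{\sin2\pi(u+nx)}{\cosh2\pi(v+ny)-\cos2\pi(u+nx)}.
\]
Put $\alpha=|\sin2\pi u|$ and $\beta=|\sin2\pi x|$, so that $|\sin2\pi(u+nx)|\le\alpha+|n|\beta$.
With $k(t)=2t/(1-t)^2$, define
\[
S_j=\sum_{n\ge1}n^j\big(k(\lambda^{3n-1})+k(\lambda^{3n+1})\big),\qquad
k_0=\frac{2\lambda}{(1+\lambda)^2},\qquad
T=\frac{2\lambda^3}{(1+\lambda^3)^2}-\sum_{n\ge2}n^2k(\lambda^{3n}).
\]
The function $1/(\cosh t-1)=k(e^{-t})$ is convex for $t>0$. So the sum of its values at
$2\pi(ny\pm v)$ is largest when $v=y/3$. Also $|T_0|\ge k_0\alpha$ and $|h_x|\ge4\pi T\beta$.
The equations $g_u=0$ and $h_x+bg_x=0$ therefore imply
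\begin{equation}\label{two}
(k_0-S_0)\alpha\le S_1\beta,\qquad 2T\beta\le b(S_1\alpha+S_2\beta).
\end{equation}

At the two ends of the range of $\lambda$ one has
\[
\begin{array}{c|cccc}
\lambda&S_0&S_1&S_2&k_0\\\hline
0.16&<0.057&<0.057&<0.057&>0.237\\
0.246&<0.1465&<0.1485&<0.1525&>0.3169
\end{array}
\]
The functions $S_j$ and $S_0/k_0$ are power series in $\lambda$ with nonnegative coefficients, and
$1/k_0$ is a Laurent polynomial with positive coefficients. Hence $S_0<k_0$ on the whole range, and
\[
V(\lambda)=\lambda^{-3}\Big(S_2+\frac{S_1^2}{k_0-S_0}\Big)
\]
is a Laurent series with nonnegative coefficients. In particular $V$ is convex. The table gives
$V<19$ at both ends, hence throughout. The function $2T/\lambda^3$ is decreasing and exceeds $3.6$
at $\lambda=0.246$. Now \eqref{two} yields $3.6\,\beta\le19b\beta\le3.56\,\beta$. Thus $\beta=0$, and then
$\alpha=0$. This means $x=u=\frac12$.
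\end{proof}

\begin{proof}[Proof of Theorem \ref{t-1}]
For $b\in[0,1]$, let $m(b)$ be the maximum of $F_b$ over half period assemblies minus
$F_b(\tau_0,z_0)$. The function $m$ is convex and $m(0)=0$. For $b\le B$ that maximum is attained at
$(\frac{1+iq_b}2,\frac12)$, by \eqref{LRW}. As $b\to0$, the value of $g$ there tends to
$\frac23\log2<\frac12\log3$. Since $h\le h(\tau_0)$, we get $m(b)<0$ for small $b>0$. Testing with the
square gives $m(0.15)>0$, by \eqref{hval} and \eqref{gval}. So there is $B_*\in(0,0.15)$ with
$m<0$ on $(0,B_*)$, $m(B_*)=0$, and $m>0$ on $(B_*,1]$. Equivalently,
\begin{equation}\label{Bstar}
B_*=\min_y\ \frac{h(\tau_0)-h(\frac12+iy)}{g(\frac12+iy,\frac12)-\frac12\log3},
\end{equation}
where $y$ runs over the points of $[\frac12,y_0]$ at which the denominator is positive. In view of
\eqref{LRW}, the theorem follows from two claims.

\medskip\noindent
Claim 1. If $0<b\le B$, every maximum of $F_b$ is a half period assembly or a honeycomb.

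\medskip
This follows from Lemmas \ref{l-sym} and \ref{l-axis}. Since $m(B)>0$, it also shows that the
centered square maximizes $F_B$.

\medskip\noindent
Claim 2. If $B<b\le1$, every maximum of $F_b$ is a half period assembly.

\medskip
Suppose that $(\tau,z)$ is a maximum with $\tau$ reduced and $z$ extra. It is at least as good as the
square for $F_b$, and at most as good for $F_B$. Eliminating $g$ from these two inequalities gives
$h(\tau)\le h(i)$. The concave function $\log y-\pi y/3$ exceeds $-1.0541$ at $y_0$ and at $1.08$.
By Lemma \ref{l-loc} and \eqref{hval}, it follows that
\[
y>1.08,\qquad \epsilon:=e^{-\pi y}<0.034,\qquad 0\le\cos\pi x<0.4.
\]

Write $z=\frac{1+\tau}2+z'$, $t=2\pi|\im z'|$ and $\nu=e^{\pi i\tau}$. By (G2) and Lemma \ref{l-order},
$t\le\pi y/3$. Formula \eqref{g} becomes
\begin{equation}\label{g3}
g=\frac{\pi y}6-\frac{t^2}{2\pi y}
+2\sum_{n\ge1}\log\big|(1+\nu^{2n-1}\e(z'))(1+\nu^{2n-1}\e(-z'))\big|.
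\end{equation}
The terms with $n\ge2$ contribute at most $4\epsilon^3\cosh t/(1-\epsilon^2)\le\epsilon^2$. For $n=1$ use
$2\log|1+\xi|\le2\re\xi+|\xi|^2$ on each factor, and then $4\sqrt\sigma\le1.6+2.5\sigma$. This term is at most
\[
4\epsilon\sqrt{\cos^2\pi x+\sinh^2t}+2\epsilon^2\cosh2t
\le2\epsilon+2\epsilon^2+2.64\,\epsilon\sinh^2t.
\]
Moreover $2.64\,\epsilon\sinh^2t\le t^2/(2\pi y)$. As $\sinh t/t$ increases, it suffices to check this at
$t=\pi y/3$. There, with $\mu=\epsilon^{1/3}<\frac13$, it follows from
$0.66\,\mu(1-\mu^2)^2<0.18<\pi y/18$. Hence $g(\tau,z)\le\pi y/6+2\epsilon+3\epsilon^2$.

For the centered rectangle of the same height, \eqref{g3} and \eqref{h} give
\[
g\big(iy,\tfrac{1+iy}2\big)\ge\frac{\pi y}6+4\epsilon-2\epsilon^2,\qquad
h(\tau)-h(iy)\le4\sum_{n\ge1}\log\frac{1+\epsilon^{2n}}{1-\epsilon^{2n}}\le8.1\,\epsilon^2.
\]
Therefore
\[
F_b\big(iy,\tfrac{1+iy}2\big)-F_b(\tau,z)\ge\epsilon\big(0.186(2-5\epsilon)-8.1\epsilon\big)>0,
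\]
a contradiction.
\end{proof}

\section{$\mathcal W$ on periodic configurations}

In this section $x,y,p$ denote points of the plane. The configurations $X,Y$ have a common period
lattice, and $\langle\cdot\rangle_X$ is the average over $X/\Lambda$. No constant depends on $X$, $Y$ or
$\Lambda$. The lattice $A$ has spacing $a=(4/3)^{1/4}=1.07...$, and so does its dual. A \emph{copy} of $A$
is its image under a rigid motion. The \emph{bonds} of a copy are its pairs of points at distance $a$,
and its \emph{holes} are the centroids of the triangles formed by bonds. For a radial function $\phi$ let
\[
E_X(\phi)=\Big\langle\sum_{x'\in X\setminus\{x\}}\phi(x-x')\Big\rangle_X
-\sum_{\ell\in A\setminus\{0\}}\phi(\ell).
\]

We measure the distance from $X$ to $A$ with four smooth radial functions, of the radius $r$.
Let $\theta=1/100$.
\begin{itemize}
\item $0\le\phi_1\le1$, with $\phi_1=1$ for $r\le a-\theta$ and $\phi_1=0$ for $r\ge a$.
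\item $\phi_2$ is supported in $|r-a|<\theta$, where $0\le\phi_2\le1-(r-a)^2$, and $\phi_2(a)=1$.
\item $\phi_3$ is supported in $|r-a|<\theta$, $|\phi_3|\le|r-a|$, and $\phi_3=r-a$ for $|r-a|\le\theta/2$.
\item $\phi_4=\psi*\psi$. Here $\psi$ is a radial Schwartz function with $\int\psi=1$, $\hat\psi$ is
supported in the unit disc, and $\psi\le0$ for $r\ge R_0$.
\end{itemize}
For $\psi$ one can take a multiple of $(R_0^2-r^2)\psi_0^2$, where $\hat\psi_0$ is a radial bump function of
small support and $R_0$ is large. Define
\[
\DD(X)=\sum_{j=1}^4|E_X(\phi_j)|,\qquad \DD=\DD(X)+\DD(Y).
\]

A point of $X$ is \emph{crowded} if another point of $X$ lies within distance $a-\theta$. The
\emph{neighbors} of $x\in X$ are the uncrowded $x'\in X$ with $\big||x-x'|-a\big|<\theta$. Two of them subtend
an angle greater than $2\pi/7$ at $x$, so there are at most six. Put $d(x)=1$ if $x$ is crowded, and otherwise
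\[
d(x)^2=\min\Big\{1,\ 6-\sum_{x'\text{ a neighbor of }x}\phi_2(x-x')\Big\}.
\]
If $d(x)<1$, then $x$ has six neighbors, and their distances from $x$ differ from $a$ by at most $d(x)$.
The same definitions apply to $Y$.

\begin{lemma}\label{l-count}
Let $X',X''\in\{X,Y\}$.
\begin{enumerate}
\item If $f:X'\to[0,1]$ is periodic and $R\ge1$, then
\[
\big\langle f(x)\,\#(X''\cap B(x,R))\big\rangle_{X'}
=\Big\langle\sum_{x\in X'\cap B(p,R)}f(x)\Big\rangle_{p\in X''}
\le CR^2\big(\langle f\rangle_{X'}+\DD\big).
\]
\item $\langle d^2\rangle_{X'}\le C\DD$.
\item The fraction of points $p\in X''$ with $\dist(p,X')>R_0+1$ is at most $C\DD$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equality in part 1 holds because both sets have density one. Tile the plane by squares $Q$ of
side $\frac12$. Let $n'_Q,n''_Q$ count the points of $X',X''$ in $Q$, and let $f_Q\le n'_Q$ be the sum of $f$
over $Q$. For any two squares $Q,\tilde Q$,
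\[
f_Qn''_{\tilde Q}\le f_Q+n'_Q(n'_Q-1)+n''_{\tilde Q}(n''_{\tilde Q}-1).
\]
The sum of $n'_Q(n'_Q-1)$ per unit area is at most $E_{X'}(\phi_1)$, and likewise for $X''$. Summing over
pairs of squares within distance $R$ proves part 1.

The fraction of crowded points is at most $E_{X'}(\phi_1)$. The average $\langle d^2\rangle_{X'}$ is at most
this fraction, plus $-E_{X'}(\phi_2)$, plus the mean number of crowded points within distance $2$ of a
point of $X'$. Part 1 now gives part 2.

By Poisson summation $\sum_A\phi_4=1$. So $E_{X'}(\phi_4)$ is the spatial mean of
$(\sum_{x\in X'}\psi(\cdot-x)-1)^2$. It therefore bounds the area fraction of
$\{\dist(\cdot,X')\ge R_0\}$. The uncrowded points counted in part 3 are centers of disjoint discs of radius
$\frac12$ in this set. This proves part 3.
\end{proof}

For $p\in\mathbb C$ choose a nearest point $x\in X$, and a nearest point $x'\in X\setminus\{x\}$ to $x$. All
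ties are broken periodically. Let $L_p$ be the copy of $A$ that contains $x$ and has a bond from $x$ in the
direction of $x'$. Given $R\ge R_0+10$, put
\[
\epsilon_X(p)=\max_{X\cap B(p,20R)}d\quad\text{if }\dist(p,X)\le R_0+1,\qquad
\epsilon_X(p)=1\quad\text{otherwise}.
\]

\begin{lemma}\label{l-chart}
There is $c_0>0$ such that if $\epsilon_X(p)\le c_0R^{-2}$, then there is a map
$\Phi_p:L_p\cap B(p,10R)\to X$ whose image contains $X\cap B(p,9R)$ and which satisfies
\[
|\Phi_p(\ell)-\ell|\le CR^2\epsilon_X(p)\le10^{-3}.
\]
\end{lemma}

\begin{proof}
Write $\epsilon=\epsilon_X(p)$. Each point of $X\cap B(p,19R)$ has six neighbors at distances in
$[a-\epsilon,a+\epsilon]$, and these are at least $a-\epsilon$ apart. The six angles between consecutive
neighbors are thus at least $\pi/3-C\epsilon$, and they add up to $2\pi$. So the neighbors lie within
$C\epsilon$ of a regular hexagon. The hexagons of two neighboring points have the same orientation up to
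$C\epsilon$, since they share a direction.

Join $x$ to $\ell$ by a path of $O(R)$ bonds of $L_p$ inside $B(p,12R)$. Follow this path in $X$, always moving
to the neighbor closest to the prescribed direction. The $n$-th step is wrong by at most $Cn\epsilon$. So the
endpoint $\Phi_p(\ell)$ is within $CR^2\epsilon$ of $\ell$, which is at most $10^{-3}$ if $c_0$ is small. Every point of
$B(p,9R)$ is within $a/\sqrt3+10^{-3}$ of some $\Phi_p(\ell)$. As $\Phi_p(\ell)$ is not crowded, $X$ has no
other points there.
\end{proof}

Replacing $X$ by $L_y$ near a point $y$ causes an error that is linear in the local distortion. The next
lemma shows that the linear errors cancel on average. It has two versions. In one, the \emph{centers} of a
copy of $A$ are its points. In the other, they are its holes. For $y\in Y$ let $o_y$ be a nearest center of
$L_y$, and put
\[
\delta_y=|y-o_y|<1,\qquad \Theta=\langle\delta_y^2\rangle_Y.
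\]

\begin{lemma}\label{l-main}
There is a continuous norm $\|\cdot\|$ on the radial Schwartz functions such that, in both versions
and with $Y=X$ allowed,
\[
\Big|\Big\langle\sum_{x\in X}\phi(x-y)-\sum_{\ell\in L_y}\phi(\ell-y)\Big\rangle_Y\Big|
\le\|\phi\|\big(\DD+\sqrt{\DD\Theta}\big).
\]
\end{lemma}

\begin{proof}
Assume that $\phi$ is supported in $B(0,R)$, with $R\ge R_0+10$ and $\|\phi\|_{C^2}\le1$. Write $O^*(t)$ for
a quantity bounded by $CR^Ct$. We show that the left side is $O^*(\DD+\sqrt{\DD\Theta})$. Since $L_y$ and
$\Theta$ do not depend on $R$, a dyadic partition of unity then gives the lemma.

\medskip\noindent
Step 1. We express the linear error through bonds. Let $L$ be a copy of $A$ with a center $o$. For a
displacement $u:L\to\mathbb R^2$ and a bond $e=\{\ell,\ell'\}$, let
$u_e=(u(\ell)-u(\ell'))\cdot(\ell-\ell')/a$. We claim that there are numbers $\sigma_e$, indexed by the bonds in
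$B(o,2R)$, such that for all $u$
\begin{equation}\label{stress}
\sum_{\ell\in L}\nabla\phi(\ell-o)\cdot u(\ell)=\sum_e\sigma_eu_e,\qquad \sum_e|\sigma_e|=O^*(1).
\end{equation}
Interpolate $u$ affinely on each triangle. The three numbers $u_e$ determine the symmetric part of its
gradient there. Adjacent triangles have the same derivative along their common edge, so their gradients
differ by at most $C\max|u_e|$. Hence, on $B(o,R)$, $u$ is within $CR^2\max|u_e|$ of an infinitesimal rigid
motion. The left side of \eqref{stress} vanishes on translations by threefold symmetry about $o$, and on
rotations about $o$ because $\phi$ is radial. So it is $O^*(\max|u_e|)$, and the Hahn--Banach theorem gives
\eqref{stress}.

Average $\sigma$ over the rotations that preserve $(L,o)$, and transport it to all other pairs $(L,o)$ by
orientation preserving rigid motions. The sum of $\sigma_e$ over the bonds of one direction is then the same
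number $\bar\sigma=O^*(1)$, for all three directions and all $(L,o)$.

\medskip\noindent
Step 2. We linearize. By Lemma \ref{l-count}, the averages of $\epsilon_X^2$ and $\epsilon_Y^2$ over $X$ and over
$Y$ are $O^*(\DD)$. Call $y\in Y$ \emph{regular} if $\epsilon_X(y)\le c_0R^{-2}$. The other points form a
fraction $O^*(\DD)$. By Lemma \ref{l-count}.1 they contribute $O^*(\DD)$ to the average in the lemma.

For regular $y$ take $u(\ell)=\Phi_y(\ell)-\ell$, which is $O^*(\epsilon_X(y))$. The value of $\phi_3$ at the
length of $\Phi_ye$ is $\phi_3(\Phi_ye)=u_e+O^*(\epsilon_X(y)^2)$. Taylor's formula and \eqref{stress} for
$(L_y,o_y)$ give
\[
\sum_{x\in X}\phi(x-y)-\sum_{\ell\in L_y}\phi(\ell-y)
=\sum_e\sigma_e\,\phi_3(\Phi_ye)+O^*\big(\epsilon_X(y)^2+\epsilon_X(y)\delta_y\big).
\]
The remainder has average $O^*(\DD+\sqrt{\DD\Theta})$. Let $\Sigma(x,x')$ be the sum of $\sigma_e$ over all regular
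$y$ and all $e$ with $\Phi_ye=\{x,x'\}$. Since $\phi_3$ vanishes on $A$, the main terms contribute
\begin{equation}\label{resum}
\frac{\bar\sigma}2E_X(\phi_3)
+\frac12\Big\langle\sum_{x'}\big(\Sigma(x,x')-\bar\sigma\big)\phi_3(x-x')\Big\rangle_X.
\end{equation}
The first term is $O^*(\DD)$.

\medskip\noindent
Step 3. We show that the second term vanishes away from defects. Call $x\in X$ \emph{perfect} if
$\epsilon_X(x),\epsilon_Y(x)\le c_0R^{-2}$, and every $y\in Y\cap B(x,5R)$ is regular and has
$\delta_y\le10^{-3}$. By Lemma \ref{l-count}.1 the imperfect points form a fraction $O^*(\DD+\Theta)$.

Let $x$ be perfect and $y\in Y\cap B(x,5R)$. On $B(y,3R)$ both $L_x$ and $L_y$ are within $10^{-3}$ of $X$.
Matching their nearby points preserves oriented triangles. It is therefore the restriction of an orientation
preserving rigid motion. This motion takes $o_y$ to a center $o'_y$ of $L_x$ with $|y-o'_y|\le3\cdot10^{-3}$.

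By Lemma \ref{l-chart}, $Y$ is also within $10^{-3}$ of a copy of $A$ on $B(x,9R)$. So $y\mapsto o'_y$ is
injective, and it sends neighbors to centers whose distance is within $10^{-2}$ of $a$. Distinct centers are
at distance $a/\sqrt3$, or $a$, or at least $2a/\sqrt3$. Those at distance $a$ differ by a bond vector of
$L_x$. Start from the point of $Y$ nearest to $x$ and pass from neighbor to neighbor. We find that the
points $o'_y$ cover one translate of $L_x$ on $B(x,4R)$. This accounts for all of $Y\cap B(x,3R)$, since
a further point would be crowded.

If $\phi_3(x-x')\ne0$, then $\{x,x'\}$ corresponds to a bond of $L_x$. As $o'_y$ runs over the translate, this bond
takes every position of its direction relative to $o'_y$ exactly once. Hence $\Sigma(x,x')=\bar\sigma$, and
perfect points do not contribute to the second term of \eqref{resum}.

\medskip\noindent
Step 4. We estimate the imperfect points. If $\Sigma(x,x')\ne0$, then $x'$ is a neighbor of $x$. For every
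neighbor $x'$ we have $|\phi_3(x-x')|\le d(x)$. So the inner sum in \eqref{resum} is
\[
O^*\Big(d(x)\big(1+\#(Y\cap B(x,3R))\big)+\#\{\text{crowded points of $X$ in }B(x,2)\}\Big).
\]
Let $f=d$ at imperfect points and $f=0$ at perfect ones. By the Cauchy--Schwarz inequality,
$\langle f\rangle_X=O^*(\sqrt{\DD(\DD+\Theta)})$. Lemma \ref{l-count}.1 now bounds \eqref{resum} by
$O^*(\DD+\sqrt{\DD\Theta})$.
\end{proof}

Take $Y=X$ and let the centers be the lattice points. Then $\Theta=0$, and the lemma says that
\begin{equation}\label{self}
|E_X(\phi)|\le2\|\phi\|\,\DD(X).
\end{equation}
This turns (U) into a quantitative statement.

\begin{lemma}\label{l-stab}
Given {\rm(U)}, every configuration satisfies $\DD(X)\le C(w(X)-w(A))$. If $w(X)=w(A)$, then $X$ is a
copy of $A$.
\end{lemma}

\begin{proof}
Let $H_t=(4\pi t)^{-1}e^{-r^2/4t}$. As in \cite{PS}, we use
$G_\Lambda=\int_0^\infty(\sum_{\ell\in\Lambda}H_t(\cdot+\ell)-1/N)\,dt$. In the difference $w(X)-w(A)$ the
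singular diagonal terms and the constants cancel, and we get
\[
w(X)-w(A)=\int_0^\infty E_X(H_t)\,dt.
\]
By (U) the integrand is nonnegative.

The functions $\int_1^2\beta(t)H_t\,dt$ with $\beta\in C[1,2]$ are dense in the radial Schwartz space.
Indeed, a continuous functional that annihilates them annihilates $e^{-\alpha r^2}$ for
$\frac18\le\alpha\le\frac14$. By differentiation it annihilates all $r^{2n}e^{-r^2/6}$. It is then zero, since
Hermite expansions converge in the Schwartz space.

Fix $\beta_j$ with $\|\phi_j-\int_1^2\beta_jH_t\,dt\|\le\frac1{16}$ for $j=1,\dots,4$. By \eqref{self} and (U),
\[
\DD(X)\le\Big(\sum_{j=1}^4\max|\beta_j|\Big)\int_1^2E_X(H_t)\,dt+\frac12\DD(X).
\]
This proves the inequality. If $\DD(X)=0$, then $d=0$ everywhere by Lemma \ref{l-count}.2 with $Y=X$. Lemma
\ref{l-chart} with $p\in X$ and $R\to\infty$ then gives $X=L_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-2}]
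Let the centers be the holes, and put $\mathcal E=w(X)+w(Y)-2w(A)$. By Lemma \ref{l-stab},
$w(X),w(Y)\ge w(A)$ and $\DD\le C\mathcal E$. For the honeycomb, $w(X,Y)$ equals
$G_0=-\frac1{8\pi}\log3$, by \eqref{gval}.

\medskip\noindent
Claim. There are absolute constants $c_1,C_1>0$ such that
\begin{equation}\label{cross}
w(X,Y)\ge G_0+c_1\Theta-C_1\mathcal E.
\end{equation}

Let $0\le\chi\le1$ be smooth and radial, equal to $1$ near $0$, and supported in the unit disc. Define $K$ by
$\hat K(k)=(1-\chi(k))/(4\pi^2|k|^2)$. The function $K$ is radial and smooth away from $0$. It decays rapidly with
all its derivatives, and it tends to $+\infty$ at $0$. Put $\hat X(k)=\langle e^{2\pi ik\cdot x}\rangle_X$ and
\[
[X,Y]=\sum_{k\in\Lambda^*\setminus\{0\}}\frac{\chi(k)}{4\pi^2|k|^2}
\re\big(\hat X(k)\overline{\hat Y(k)}\big),
\]
where $\Lambda^*$ is the dual lattice. Comparing Fourier series gives $G_A=\sum_{\ell\in A}K(\cdot-\ell)$ and
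\[
w(X,Y)=\Big\langle\sum_{x\in X}K(x-y)\Big\rangle_Y+[X,Y],\qquad w(X)-w(A)=E_X(K)+[X,X].
\]

By (G1) and \eqref{gval}, $G_A$ attains its minimum $G_0$ exactly at the holes. Its Hessian there is half the
identity, by threefold symmetry and $\Delta G_A=1$. Truncate $K$ smoothly at a large height. This gives a
radial Schwartz function $\phi\le K$ that equals $K$ outside a small disc about $0$ and is large in that
disc. If the height is large enough, then for some $c_1>0$
\begin{equation}\label{well}
\sum_{\ell\in A}\phi(\ell-p)\ge G_0+2c_1\dist(p,\text{holes of }A)^2\quad\text{for all }p\in\mathbb C.
\end{equation}

By \eqref{self}, $E_X(K)\ge E_X(\phi)\ge-C\mathcal E$. Hence $[X,X]\le C\mathcal E$. The same holds for $Y$,
so $|[X,Y]|\le C\mathcal E$ by the Cauchy--Schwarz inequality. Lemma \ref{l-main} and \eqref{well}, applied to
each $L_y$, now give
\[
w(X,Y)\ge\Big\langle\sum_{x\in X}\phi(x-y)\Big\rangle_Y-C\mathcal E
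\ge G_0+2c_1\Theta-C\big(\mathcal E+\sqrt{\mathcal E\Theta}\big).
\]
Young's inequality proves the claim.

\medskip
Take $\kappa=1/(4C_1)$, and let $\mathcal W_0$ be the value of $\mathcal W$ at the honeycomb. By \eqref{W} and
\eqref{cross},
\[
\mathcal W(X,Y)-\mathcal W_0\ge\tfrac12\min\{\gamma_{11}\omega_1^2,\gamma_{22}\omega_2^2\}\,\mathcal E
+2c_1\gamma_{12}\omega_1\omega_2\,\Theta\ge0.
\]
If $\mathcal W(X,Y)=\mathcal W_0$, then $\mathcal E=\Theta=0$. By Lemma \ref{l-stab}, $X$ and $Y$ are copies of $A$,
and $Y$ consists of holes of $X$. Holes at distance $a$ differ by a bond vector of $X$, so $Y$ is a
translate of $X$. Thus $(X,Y)$ is a honeycomb, and Lemma \ref{l-size} completes the proof.
\end{proof}

\section*{Appendix}
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}

\begin{proof}[Proof of \eqref{convex}]
We use the notation of Section 3. Recall that $\eta_1>0$, $g_2\le0$ and $\delta>0$, and that a dot is
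$4\pi\,d/dy$ along the curve $v=v(y)$. The function $p$ satisfies
\[
p'^2=g_3+g_2p-4p^3,\qquad p''=-6p^2+\tfrac12g_2.
\]
Put
\[
\varrho=p'(v)^2/\delta>0,\qquad k=6P^2-\tfrac12g_2.
\]
From \eqref{D1}, \eqref{D2}, \eqref{drift}, $\dot c=-4c^2$ and $2c=P+\eta_1+\delta$, we get
\begin{align}
\dot P&=-\varrho+4P^2-4\eta_1P-\tfrac23g_2,\label{Pdot}\\
(\varrho\delta)^{\textstyle\cdot}&=12(P-\eta_1)\varrho\delta+2k\varrho,\nonumber\\
\dot\delta&=\varrho-k-\delta(4P+4\eta_1+2\delta).\nonumber
\end{align}
The last two equations give
\begin{equation}\label{rdot}
\frac{\dot\varrho}\varrho=16P-8\eta_1+2\delta+\frac{3k-\varrho}\delta.
\end{equation}

\medskip\noindent
Claim. Wherever $P\ge0$,
\begin{equation}\label{rlow}
\varrho\ge3k+27P\delta+\tfrac{27}2\delta^2.
\end{equation}

Let $e=p(0)$. On $[0,v]$ the function $p$ is nonnegative and decreasing, so $-p''$ is decreasing. Hence
\[
\frac{e-p(t)}{t^2}=-\int_0^1(1-\sigma)p''(\sigma t)\,d\sigma
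\]
is decreasing, and $e-p(t)\ge(e-P)t^2/v^2$. By \eqref{gv}, the mean of $p$ on $[0,v]$ is $P+\delta$. Taking means
gives $e-P-\delta\ge\frac13(e-P)$, that is, $e-P\ge\frac32\delta$. Since $p'(0)=0$,
\[
\varrho\delta=(e-P)\big(4(e^2+eP+P^2)-g_2\big)\ge\tfrac32\delta\big(12P^2+18P\delta+9\delta^2-g_2\big).
\]
This proves the claim.

\medskip
At a zero of $P$, \eqref{Pdot} and \eqref{rlow} give $\dot P\le-\frac{27}2\delta^2+\frac56g_2<0$. As $P(y_0)=0$,
it follows that $P\ge0$ on all of $I$. So \eqref{rlow} holds on $I$, and \eqref{rdot} yields
\[
-\dot\varrho\ge\varrho\big(11P+8\eta_1+\tfrac{23}2\delta\big).
\]
Now differentiate \eqref{Pdot}. Using \eqref{D2} and $g_3=\varrho\delta-g_2P+4P^3$, we obtain
\begin{align*}
\ddot P&=-\dot\varrho-\varrho(8P-4\eta_1+8\delta)-48\eta_1P^2+24\eta_1^2P+g_2(2P+8\eta_1)\\
&\ge\varrho\big(3P+12\eta_1+\tfrac72\delta\big)-48\eta_1P^2+g_2(2P+8\eta_1)\\
&=\tfrac72\varrho\delta+P(3\varrho+2g_2)+4\eta_1(3\varrho+2g_2-12P^2).
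\end{align*}
By \eqref{rlow}, $\varrho\ge18P^2-\frac32g_2$, so the last two terms are nonnegative. Hence $\ddot P>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BE} W. Bergweiler and A. Eremenko. Green's function and anti-holomorphic dynamics on a torus.
\emph{Proc. Amer. Math. Soc.} 144 (2016), 2911--2922.
\bibitem{CO} X. Chen and Y. Oshita. An application of the modular function in nonlocal variational
problems. \emph{Arch. Ration. Mech. Anal.} 186 (2007), 109--132.
\bibitem{CKLW} Z. Chen, T.-J. Kuo, C.-S. Lin and C.-L. Wang. Green function, Painlev\'e VI equation, and
Eisenstein series of weight one. \emph{J. Differential Geom.} 108 (2018), 185--241.
\bibitem{CL} Z. Chen and C.-S. Lin. Critical points of the classical Eisenstein series of weight two.
arXiv:1707.04804.
\bibitem{FP} M. Faulhuber and P. Petersen. Uniqueness of the hexagonal lattice's universal optimality.
arXiv:2611.06278.
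\bibitem{LW} C.-S. Lin and C.-L. Wang. Elliptic functions, Green functions and the mean field equations
on tori. \emph{Ann. of Math.} 172 (2010), 911--954.
\bibitem{LRW} S. Luo, X. Ren and J. Wei. Non-hexagonal lattices from a two species interacting system.
\emph{SIAM J. Math. Anal.} 52 (2020), 1903--1942. Numbering as in arXiv:1902.09611.
\bibitem{LuoWei} S. Luo and J. Wei. A complete proof of Mueller--Ho conjecture. arXiv:2610.12203.
\bibitem{MH} E. J. Mueller and T.-L. Ho. Two-component Bose--Einstein condensates with a large number of
vortices. \emph{Phys. Rev. Lett.} 88 (2002), 180403.
\bibitem{MS} C. B. Muratov and T. M. Simon. Rigidity of the Abrikosov lattice. arXiv:2612.10083.
\bibitem{OAI} OpenAI. Universal optimality of the triangular lattice. Preprint, September 23, 2026,
github.com/openai/math.
\bibitem{PS} M. Petrache and S. Serfaty. Crystallization for Coulomb and Riesz interactions as a
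consequence of the Cohn--Kumar conjecture. \emph{Proc. Amer. Math. Soc.} 148 (2020), 3047--3057.
\bibitem{SS} E. Sandier and S. Serfaty. From the Ginzburg--Landau model to vortex lattice problems.
\emph{Comm. Math. Phys.} 313 (2012), 635--743.
\bibitem{T} F. Theil. A proof of crystallization in two dimensions. \emph{Comm. Math. Phys.} 262 (2006),
209--236.
\end{thebibliography}

\end{document}
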